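\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\vare}{\varepsilon}
\newcommand{\lm}{\lambda}

\begin{document}

\title[Maximal regularity for a parabolic $p$-Laplace problem]{Maximal regularity for a parabolic $p$-Laplace problem\\ with a superlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the maximal regularity problem of P.-L. Lions for the quasilinear evolution equation
\[
u_t-\D_pu+|\N u|^q=f(t,x)\quad\text{in }(0,T)\times\R^N/\mathbb Z^N,
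\]
where $N\ge2$, $p>2-\frac1{N+1}$ and $q>\max\{1,p-1\}$ is arbitrarily large. We prove that a bound on $f$ in $L^m$, $1<m<\infty$, gives a bound on $|\N u|^q$ in $L^m$ when
\[
m\ge m_*=\frac{N(q-p+1)+2q-p}{q},
\]
and that this is false when $m<m_*$. The data need not be small. If $m=m_*$, the estimate is uniform on sets of forcing terms which are bounded and equi-integrable in $L^m$. Away from $t=0$ it does not depend on the initial datum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T=\R^N/\mathbb Z^N$, $N\ge2$, and $Q_T=(0,T)\times\T$. This paper concerns the regularity of solutions of
\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t-\D_pu+|\N u|^q=f(t,x)&\text{in }Q_T,\\
u(0,x)=u_0(x)&\text{in }\T,
\end{cases}
\end{equation}
where $\D_pu=\operatorname{div}(|\N u|^{p-2}\N u)$ and $f$ is controlled only in a Lebesgue space. We ask for which $m$ the \emph{maximal regularity} property
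\begin{equation}\label{MR}
f\ \text{bounded in }L^m(Q_T)\quad\Longrightarrow\quad|\N u|^q\ \text{and}\ u_t-\D_pu\ \text{bounded in }L^m(Q_T)
\end{equation}
holds. Changing $u$ into $-u$ moves the gradient term to the other side, so its sign plays no role.

For $p=2$, \eqref{P} is the viscous Hamilton--Jacobi equation of stochastic control, and \eqref{MR} is a basic tool in the regularity theory of mean field games. The question was raised by P.-L. Lions for the stationary equation $-\D u+|\N u|^q=f$, with the conjectured threshold $m=N/q'$; see the account in \cite{CG1}.

Let us review what is known. The \emph{stationary conjecture} was proved by Cirant and Goffi \cite{CG1}. Local estimates are in \cite{CV}, and the endpoint is treated in \cite{G,K}. Cirant, Goffi and Leonori \cite{CGL} extended the stationary theory to operators of $p$-Laplace type.

For the \emph{evolution problem with $p=2$} the threshold is $(N+2)/q'$. It was reached in \cite{CG2} for $q<2$. For $q>2$, Cirant \cite{C} covered all $m>(N+2)/q'$, and the endpoint is the subject of the recent paper of Kong and Zeng \cite{KZ}. The proofs in \cite{CG2,C} rest on duality with a Fokker--Planck equation and use the linearity of the diffusion in an essential way.

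For the \emph{evolution problem with $p\ne2$}, Goffi and Leonori \cite{GL} obtained maximal regularity estimates when the gradient term has sublinear growth. In the superlinear range with $q<p$, Magliocca \cite{M} proved existence for the Cauchy--Dirichlet problem with large data and found the exponent
\begin{equation}\label{mstar}
m_*=\frac{N(q-p+1)+2q-p}{q}
\end{equation}
for the forcing term. Her operators have measurable coefficients, and \eqref{MR} is not considered there. When $q>p$, gradients may blow up on a Dirichlet boundary even for $f=0$ \cite{At}; this is why we work with periodic functions, as in \cite{CG1,CG2}. To our knowledge, \eqref{MR} was open for $p\neq2$ and large data in the superlinear regime.

We show that $m_*$ is the exact threshold for \eqref{MR}. A single argument covers the cases $q<p$, $q=p$ and $q>p$.

\subsection{Comments on the method and on the stationary problem}

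Our starting point is the mechanism of \cite{M}, which goes back to Grenon, Murat and Porretta \cite{GMP} for elliptic equations. One estimates only the part of the solution above a level $k$. Its size $Y_k$ obeys a superlinear inequality, in which the data appear only through their own part above a high level. Equi-integrability makes that part small. Hence $Y_k$, which is small at $k=\infty$ or at $t=0$, cannot become large as $k$ decreases or $t$ increases.

In \cite{CG1} this was applied to the level sets of $|\N u|$. There the equation forces $|D^2u|$ to be large wherever $|\N u|^q$ is much larger than $|f|$. In \eqref{P} the time derivative can balance the gradient term, as the functions $\xi\cdot x-|\xi|^qt$ show, and this coercivity is lost.

We obtain the superlinear inequality instead from the potential estimate of Kuusi and Mingione \cite{KM1,KM2}. To use it at level $k$, we must know that $|\N u|$ is on average much smaller than $k$ on every cylinder where diffusion and gradient term have the same strength. Proving this is the main step. We use the mechanism of \cite{M} a second time, now with a level that moves in time, to show that $u$ departs from solutions of the unforced equation only at a \emph{sublinear} rate. A Bernstein argument shows that two unforced solutions which are that close have almost the same Lipschitz constant, and the losses are summable over dyadic time scales. Summing such losses is an idea from homogenization \cite{AL,AS}; for Bernstein's method in this context see \cite{L}.

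\section{On the critical exponent}\label{secscal}

For $k\ge1$ set
\begin{equation}\label{scal}
u_k(t,x)=k^{q-p}u\big(k^{-(2q-p)}t,k^{-(q-p+1)}x\big),\qquad
f_k(t,x)=k^{-q}f\big(k^{-(2q-p)}t,k^{-(q-p+1)}x\big).
\end{equation}
At corresponding points, $\N u_k=k^{-1}\N u$ and $\D_pu_k=k^{-q}\D_pu$. The pair $(u_k,f_k)$ solves the same equation in $(0,S)\times\T_\Lambda$, where
\[
\T_\Lambda=\R^N/\Lambda\mathbb Z^N,\qquad\Lambda=k^{q-p+1},\qquad S=Tk^{2q-p}.
\]
Space-time volumes are multiplied by $k^{qm_*}$, so that
\begin{equation}\label{scalf}
\iint|f_k|^m\,dx\,dt=k^{-q(m-m_*)}\iint|f|^m\,dx\,dt.
\end{equation}
The same rule holds for $|\N u_k|^q$. Thus we can bring the gradient level $k$ to $1$ without increasing the norm of $f$ exactly when $m\ge m_*$. The price is a large torus and a long time interval, so our estimates must be independent of $\Lambda$ and $S$.

The exponent $m_*$ can also be read as in \cite[Section 2]{M}. For $1<m<N+2$, the gradient summability associated with $u_t-\D_pu\in L^m$ is
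\begin{equation}\label{b}
b(m)=m\,\frac{p(N+1)-N}{N+2-m}.
\end{equation}
Since $m_*=N+2-\frac{p(N+1)-N}{q}$, we have $m_*<N+2$, and
\begin{equation}\label{bq}
b(m)\ge qm\quad\Longleftrightarrow\quad m\ge m_*.
\end{equation}

\section{Assumptions and statements}

\subsection{Assumptions}

Throughout the paper,
\begin{equation}\label{A}\tag{A}
N\ge2,\qquad p>2-\frac1{N+1},\qquad q>\bar p:=\max\{1,p-1\}.
\end{equation}
In particular $2q>p$. On the forcing term we require
\begin{equation}\label{F}\tag{F}
f\in L^m(Q_T),\qquad1<m<\infty,\qquad m\ge m_*.
\end{equation}
For estimates up to $t=0$ we also require
\begin{equation}\label{ID}\tag{ID}
u_0\in W^{1,\infty}(\T),\qquad\D_pu_0\in L^\infty(\T).
\end{equation}
As is usual for Lions' problem, we prove \eqref{MR} as an a priori estimate and then reach unbounded data by approximation.

\begin{definition}
A \emph{regular solution} in $(0,S)\times\T_\Lambda$ is a function $u\in C([0,S]\times\T_\Lambda)$ with bounded spatial gradient which solves $u_t-\D_pu+|\N u|^q=f$ in the sense of distributions, with $f$ bounded. If $f=0$ we call it a \emph{free solution}.
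\end{definition}

The $L^\infty$ norms of $\N u$ and $f$ never enter our bounds.

\subsection{Statements of the main results and comments}

Below, $G_K(s)=(|s|-K)_+\operatorname{sign}s$.

\begin{theo}[Maximal regularity]\label{T1}
Assume \eqref{A} and \eqref{F}. Let $u$ be a regular solution of \eqref{P}, let $0<\tau<T$ and $Q=(\tau,T)\times\T$. Then
\begin{equation}\label{main}
\big\||\N u|^q\big\|_{L^m(Q)}+\|u_t-\D_pu\|_{L^m(Q)}\le M.
\end{equation}
Moreover, $\|\N u\|_{L^{b(m)}(Q)}\le M$ if $m<N+2$, and $\|\N u\|_{L^\infty(Q)}\le M$ if $m>N+2$.

The constant $M$ depends on $N,p,q,m,T,\tau$ and $f$, but not on $u_0$. It is uniform for $f$ in a bounded subset of $L^m(Q_T)$ if $m>m_*$. If $m=m_*$, it is uniform for $f$ in any set $\mathcal F$ such that
\[
\lim_{K\to\infty}\ \sup_{f\in\mathcal F}\|G_K(f)\|_{L^m(Q_T)}=0.
\]
If \eqref{ID} holds, one may take $\tau=0$; then $M$ depends also on $\|\N u_0\|_{L^\infty}+\|\D_pu_0\|_{L^\infty}$.
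\end{theo}

\begin{theo}[Existence]\label{T2}
Assume \eqref{A}, \eqref{F} and \eqref{ID}. Then \eqref{P} has a distributional solution $u\in C([0,T];L^1(\T))$ which satisfies the estimates of Theorem \ref{T1} with $\tau=0$.
\end{theo}

\begin{theo}[Sharpness]\label{T3}
Assume \eqref{A} and let $u_0=0$. In each of the following cases there are smooth $f^n$, with corresponding regular solutions $u^n$, having the stated properties.
\begin{enumerate}
\item[(i)] If $1\le m<m_*$: $f^n\to0$ in $L^m(Q_T)$ and $\||\N u^n|^q\|_{L^m(Q_T)}\to\infty$.
\item[(ii)] If $q<p$ and $m_*>1$: $\{f^n\}$ is bounded in $L^{m_*}(Q_T)$ and $\||\N u^n|^q\|_{L^1(Q_T)}\to\infty$.
\end{enumerate}
\end{theo}

So the threshold is optimal for every $p$ and $q$ in \eqref{A}, and for $q<p$ equi-integrability cannot be dropped at the endpoint. For $p=2$ we have $m_*=(N+2)/q'$, and the range of exponents is the known one; our contribution is the case $p\ne2$. We estimate $u_t-\D_pu$ as a whole. Separating its two terms is a question about the $p$-Laplace equation without gradient term, which we do not address. The lower bound on $p$ comes from the potential estimate in Theorem \ref{KM}.

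\subsection{Plan of the paper}

Section \ref{seclarge} contains the large scale estimates, in the variables \eqref{scal}. In Section \ref{secmain} we derive the superlinear inequality and prove Theorems \ref{T1} and \ref{T2}. The known results we use are stated in Appendix \ref{appA}. Appendix \ref{appB} contains a Marcinkiewicz estimate for potentials, and Theorem \ref{T3} is proved in Appendix \ref{appC}.

\subsection*{Notation}

We set $T_K(s)=s-G_K(s)$. Functions on $\T_\Lambda$ are identified with periodic functions, and $\|\cdot\|_m$ is the norm of $L^m(\T_\Lambda)$. The letters $c,C$ denote positive constants depending only on $N,p,q,m$, unless we say otherwise. For $z=(t,x)$ we write
\[
\Cy^\lm_\rho(z)=(t-\lm^{2-p}\rho^2,t)\times B_\rho(x),\qquad\Cy(z)=\Cy^1_1(z),\qquad
I^\lm_r[h](z)=\int_0^r\frac1{\rho^{N+1}}\iint_{\Cy^\lm_\rho(z)}|h|\ \frac{d\rho}\rho.
\]
Finally, $A(\xi)=|\xi|^{p-2}\xi$ and $\M(\xi,\zeta)=(A(\xi)-A(\zeta))\cdot(\xi-\zeta)$. The standard inequality $\M(\xi,\zeta)\ge c(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2$ gives
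\begin{equation}\label{HM}
\big||\xi|^q-|\zeta|^q\big|^2\le C(|\xi|+|\zeta|)^{2q-p}\,\M(\xi,\zeta).
\end{equation}

\section{Estimates at large scales}\label{seclarge}

In this section $1<m<N+2$, $\Lambda\ge8$, $0<\eta<1$, and $u$ is a regular solution in $(0,S)\times\T_\Lambda$ with initial value $u_0$. Given a number $\omega\ge0$, we put
\[
g=|G_\omega(f)|+|\N u|^q\chi_{\{|\N u|>1\}}
\]
and we suppose that
\begin{equation}\label{H}\tag{H$_\eta$}
\|g\|_{L^m((0,S)\times\T_\Lambda)}\le\eta,\qquad\omega\sqrt{1+S}\le\eta.
\end{equation}
We look for estimates at times $t>t_*$ in two situations:
\begin{enumerate}
\item[(a)] nothing is assumed on $u_0$, and $t_*=\Lambda/\eta$;
\item[(b)] $\|\N u_0\|_{L^\infty}+\|\D_pu_0\|_{L^\infty}\le\eta$, and $t_*=0$.
\end{enumerate}
In case (b) we set $u=u_0$ and $g=0$ for $t<0$. In both cases, wherever $u$ is defined,
\begin{equation}\label{pt}
|u_t-\D_pu|\le2+g,\qquad|\N u|^a\le1+g\quad\text{for }0<a\le q.
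\end{equation}
We will use the exponents
\[
\kappa=\frac m{N+m}<1,\qquad\beta=\frac1{N+m}<\frac12.
\]

\subsection{Comparison with free solutions}

Gronwall's lemma would give an error growing exponentially in time. Raising the truncation level as time goes on turns it into a sublinear one.

\begin{lemma}\label{Lstab}
Assume \eqref{H} with $\eta\le\eta_1(N,p,q,m)$. If $s\in(0,S)$ and $\|g(s)\|_m\le\eta$, then there is a free solution $v$, defined for $t\ge s$, such that $|\N v|\le2$ and
\begin{equation}\label{stab}
\int_{B_2(x)}|u(t)-v(t)|\,dy\le C\eta^\kappa(1+t-s)^{1-\beta}\qquad\text{for all }x\text{ and all }t\in[s,S].
\end{equation}
In case (b), \eqref{stab} also holds with $s=0$ for the free solution starting from $u_0$.
\end{lemma}

\begin{proof}
\textit{Part 1. Averages.}
For $0<\vare\le1$ let $\phi^\vare(x)=\fint_{B_\vare(x)}\phi$. Suppose that $\phi$ is Lipschitz and $|\N\phi|\le3+g(t)$. For a.e. $x$,
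\[
|\phi(x)-\phi^\vare(x)|\le3\vare+\vare\fint_{B_\vare}\int_0^1g(t,x+\theta y)\,d\theta\,dy,
\]
so Minkowski's inequality gives
\begin{equation}\label{av1}
\|G_{3\vare}(\phi-\phi^\vare)\|_m\le\|g(t)\|_m.
\end{equation}
Suppose in addition that $\|\phi_+\|_m\le Z$ with $0<Z\le1$, and take $\vare=Z^\kappa$. By H\"older's inequality $\phi^\vare\le C\vare^{-N/m}Z=CZ^\kappa$. Therefore
\begin{equation}\label{av2}
\|(\phi-C_1Z^\kappa)_+\|_m\le\|g(t)\|_m.
\end{equation}

Let $v$ be the free solution with $v(s)=u(s)^\vare$, where $\vare=\eta^\kappa$. By \eqref{pt}, $|\N v(s)|\le1+C\vare^{-N/m}\eta\le2$ for small $\eta$. This bound persists by Proposition \ref{Papp}. By \eqref{av1},
\begin{equation}\label{init}
\|G_{3\eta^\kappa}(u(s)-v(s))\|_m\le\eta.
\end{equation}
Both facts are clear in case (b) with $s=0$ and $v(0)=u_0$.

\smallskip\noindent
\textit{Part 2. The moving level.}
Write $\M=\M(\N u,\N v)$. We use \eqref{HM} where $|\N u|\le2$, and $|\N v|<|\N u|$ elsewhere, to get
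\[
|f|+\big||\N u|^q-|\N v|^q\big|\le\omega+g+C\M^{1/2}.
\]
Let $h(t)$ be a $C^1$ function with $h(s)=3\eta^\kappa$, to be chosen. Fix a sign and put
\[
w=\pm(u-v)-h(t),\qquad y(t)=\|w_+(t)\|_m,\qquad\gamma(t)=\|g(t)\|_m.
\]
We test the difference of the two equations with $w_+^{m-1}$. (If $m<2$, we use $(w_++\delta)^{m-1}-\delta^{m-1}$ and let $\delta\to0$ at the end.) The diffusion produces $(m-1)\int_{\{w>0\}}w^{m-2}\M$. By Young's inequality, this absorbs $C\int\M^{1/2}w_+^{m-1}$ up to a term $C_2y^m$. Adding $y^m$ to both sides, we obtain in the sense of distributions
\begin{equation}\label{en}
\frac1m(y^m)'+y^m+(h'-\omega)\int w_+^{m-1}\,dx\le(C_2+1)y^m+\gamma y^{m-1},
\end{equation}
where $C_2$ does not depend on $h$. Define
\[
Z(t)=2\eta e^{s-t}+(C_2+2)\int_s^te^{\sigma-t}\gamma(\sigma)\,d\sigma,\qquad h'=\omega+(C_2+1)C_1Z^\kappa.
\]
By \eqref{H} and Young's convolution inequality,
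\begin{equation}\label{Z}
\|Z\|_{L^\infty(s,S)}+\|Z\|_{L^m(s,S)}\le C\eta,
\end{equation}
so $Z\le1$ for small $\eta$. Set
\[
T^*=\sup\{t\in[s,S]:\ y\le Z\text{ on }[s,t]\}.
\]
Since $y$ is continuous, \eqref{init} gives $T^*>s$. For $t<T^*$ we may apply \eqref{av2} to $\phi=w(t)$. Splitting $w_+$ at the level $C_1Z^\kappa$, we find
\[
y^m=\int w_+\,w_+^{m-1}\,dx\le C_1Z^\kappa\int w_+^{m-1}\,dx+\gamma y^{m-1}.
\]
We insert this in the right-hand side of \eqref{en}. By the choice of $h$,
\[
\frac1m(y^m)'+y^m\le(C_2+2)\gamma y^{m-1}\qquad\text{in }(s,T^*).
\]
Integrating and using $y(s)\le\eta$, we get $y(t)\le Z(t)-\eta e^{s-t}$ on $[s,T^*]$. By continuity, $T^*=S$.

We have proved that $\|G_{h(t)}(u(t)-v(t))\|_m\le C\eta$ on $[s,S]$. Since $\kappa/m=\beta$, H\"older's inequality, \eqref{Z} and \eqref{H} give
\[
h(t)\le3\eta^\kappa+\eta\sqrt{t-s}+C\eta^\kappa(t-s)^{1-\beta}.
\]
The estimate \eqref{stab} follows.
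\end{proof}

\subsection{A Bernstein estimate for two free solutions}

In the next lemma it is essential that $\ell$ appears with coefficient one.

\begin{lemma}\label{LB}
Let $0<\ell_*\le\ell\le1$, $L\ge1$ and $\vare\ge L^{-1/2}$. Let $v,\tilde v$ be free solutions, defined for $t\geq0$, such that
\[
|\N v|\le2,\qquad|\N\tilde v|\le\ell,\qquad|v-\tilde v|\le\vare L\qquad\text{in }(0,L)\times\T_\Lambda.
\]
Then $|\N v|\le\ell+C\vare^{1/3}$ in $[L/2,L]\times\T_\Lambda$, with $C=C(N,p,q,\ell_*)$.
\end{lemma}

\begin{proof}
Here the constants may depend on $\ell_*$. Let $H(\xi)=|\xi|^q$, and let $\psi$ be the spatial convolution of $\tilde v$ with a standard mollifier of radius $\vare L$. Note that $(\vare L)^{-1}\le\vare$. Convolving the equation of $\tilde v$ and using Jensen's inequality, we have for $0<t\le L$
\begin{equation}\label{psi}
|\N\psi|\le\ell,\qquad|D^2\psi|\le C\vare,\qquad\psi_t+H(\N\psi)\le C\vare,\qquad|v-\psi|\le3\vare L.
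\end{equation}
The function $\psi_t$ is continuous there, because $\N\tilde v$ is.

Near points where $|\N v|\ge\ell_*$ the function $v$ is smooth, and the matrix $(a_{ij})=DA(\N v)$ satisfies $cI\le(a_{ij})\le CI$. At such points we consider the linearized operator
\[
\mathcal L\phi=\phi_t-a_{ij}\partial_{ij}\phi+DH(\N v)\cdot\N\phi-(\partial_{\xi_l}a_{ij})\,\partial_{ij}v\,\partial_l\phi.
\]
It annihilates the spatial derivatives of $v$. Hence $W=\frac12|\N v|^2$ satisfies
\begin{equation}\label{LW}
\mathcal LW\le-c|D^2v|^2.
\end{equation}
The equation of $v$ and \eqref{psi} give
\begin{equation}\label{Lv}
\begin{split}
\mathcal L(v-\psi)&\ge H(\N\psi)-H(\N v)-DH(\N v)\cdot(\N\psi-\N v)-C|D^2v|-C\vare\\
&\ge c_1|\N v-\N\psi|^2-C|D^2v|-C\vare.
\end{split}
\end{equation}
The last step uses $q>1$, $\ell_*\le|\N v|\le2$ and $|\N\psi|\le1$.

Let $\delta=(C_*\vare)^{1/3}$, with $C_*$ large, and $\theta=c_1\delta^2/4$. Suppose that $|\N v|\ge\ell+2\delta$ at some point of $[L/2,L]\times\T_\Lambda$; in particular $\delta\le1$. The function
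\[
\Phi=\theta t\Big(W-\frac{(\ell+\delta)^2}2\Big)-(v-\psi)
\]
is continuous on $[0,L]\times\T_\Lambda$, and its maximum is at least $\frac12\theta L\ell_*\delta-3\vare L$. At a maximum point we therefore have, for $C_*$ large,
\[
\theta t\Big(W-\frac{(\ell+\delta)^2}2\Big)\ge\frac12\theta L\ell_*\delta-6\vare L\ge\vare L\ge\frac1\vare.
\]
At that point $|\N v|>\ell+\delta$, so $|\N v-\N\psi|\ge\delta$. Also $\theta t\ge1/(2\vare)$, because $W\le2$. By \eqref{LW} and \eqref{Lv},
\[
0\le\mathcal L\Phi\le2\theta-\frac c{2\vare}|D^2v|^2+C|D^2v|-c_1\delta^2+C\vare\le-\frac{c_1}2\delta^2+C\vare.
\]
Since $\vare\le\delta^2/C_*$, this is impossible for $C_*$ large.
\end{proof}

\subsection{Smallness of the gradient on unit cylinders}

Hypothesis \eqref{H} says only that $|\N u|$ is essentially bounded by one. We now improve this to smallness.

\begin{proposition}\label{Psmall}
For every $\vare_0>0$ there is $\eta_2=\eta_2(N,p,q,m,\vare_0)>0$ such that, if \eqref{H} holds with $\eta\le\eta_2$, then in both cases (a) and (b)
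\[
\iint_{\Cy(z_0)}|\N u|^{\bar p}\,dx\,dt\le\vare_0\qquad\text{for every }z_0=(t_0,x_0)\text{ with }t_*<t_0<S.
\]
\end{proposition}

\begin{proof}
We choose first $\ell_*\in(0,\frac14)$ with $4\ell_*|B_1|\le\vare_0/2$, then an integer $j_0\ge1$, and finally $\eta_2\le\min\{\eta_1,\ell_*\}$.

\smallskip\noindent
\textit{Part 1. A free solution with small slope.}
Let $t'=\max\{0,t_0-1\}$. We claim that there is a free solution $v$, satisfying \eqref{stab} for some $s\le t'$ with $t_0-s\le2^{j_0}+1$, such that
\begin{equation}\label{claim}
|\N v|\le3\ell_*\qquad\text{in }(t',t_0)\times\T_\Lambda.
\end{equation}
If $t_0<2^{j_0}+1$ and $\eta$ is small, we are in case (b), and the free solution starting from $u_0$ has these properties.

Otherwise let $J\ge j_0$ be the largest integer with $2^J+1\le t_0$. For $j_0\le j\le J$, by \eqref{H} we can pick
\[
s_j\in(t_0-2^j-1,\,t_0-2^j)\qquad\text{with}\qquad\|g(s_j)\|_m\le\eta.
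\]
Let $v_j$ be the free solution given by Lemma \ref{Lstab} for $s=s_j$. In case (b), let $v_{J+1}$ be the free solution starting from $u_0$. In case (a), let $v_{J+1}$ be the constant $v_J(s_J,0)$. Either way $|\N v_{J+1}|\le\ell_*$.

We show that
\begin{equation}\label{chain}
|v_j-v_{j+1}|\le\vare_j2^j\qquad\text{in }(t_0-2^j,t_0)\times\T_\Lambda,
\end{equation}
where $\vare_j=C2^{-j\beta}$ for $j<J$ and $\vare_J=C(2^{-J\beta}+\eta)$, with $C\ge1$. The function $v_j-v_{j+1}$ is $4$-Lipschitz in space, so it differs from its average on $B_2(x)$ by at most $8$. Applying \eqref{stab} to both solutions proves \eqref{chain}, except when $j=J$ in case (a). In that case, comparison with constants gives $|v_J-v_{J+1}|\le2\sqrt N\Lambda$, and $\Lambda\le\eta t_0\le C\eta2^J$.

Since $\beta<\frac12$, we have $\vare_j\ge2^{-j/2}$. We apply Lemma \ref{LB} on $(t_0-2^j,t_0)$, with $v=v_j$ and $\tilde v=v_{j+1}$, for $j=J,J-1,\dots,j_0$ in turn. Each conclusion holds on exactly the time interval needed for the next step, and we obtain
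\[
|\N v_j|\le\ell_*+C(\ell_*)\Big(\eta^{1/3}+\sum_{i\ge j}2^{-i\beta/3}\Big)\qquad\text{in }[t_0-2^{j-1},t_0]\times\T_\Lambda.
\]
We take $j_0$ so large, and $\eta_2$ so small, that the right-hand side is at most $3\ell_*$ for $j\ge j_0$. This also ensures the condition $\ell\le1$ at every step. Then $v=v_{j_0}$ proves the claim.

\smallskip\noindent
\textit{Part 2. From $v$ to $u$.}
Constants may now depend on $\ell_*$ and $j_0$. By \eqref{stab}, the function $w=u-v$ satisfies
\begin{equation}\label{wsmall}
\int_{B_2(x_0)}|w(t)|\,dx\le C\eta^\kappa\qquad\text{for }t'\le t\le t_0.
\end{equation}
Let $\zeta\in C_c^\infty(B_2(x_0))$ be a fixed cut-off function equal to one on $B_1(x_0)$, and let $E=(t',t_0)\times B_1(x_0)$. We test the equation of $w$ with $T_\delta(w)\zeta$ on $(t',t_0)$. By \eqref{pt} and \eqref{H}, the fluxes $A(\N u)$, $A(\N v)$ and all lower order terms are bounded in $L^1((t',t_0)\times B_2(x_0))$. Using \eqref{wsmall} at time $t'$, we get
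\[
\iint_{E\cap\{|w|<\delta\}}\M(\N u,\N v)\,dx\,dt\le C\delta.
\]
Where $|\N u|>4\ell_*$, \eqref{claim} gives
\[
\M(\N u,\N v)\ge(|\N u|^{p-1}-|\N v|^{p-1})(|\N u|-|\N v|)\ge c.
\]
Taking $\delta=\eta^{\kappa/2}$ and using \eqref{wsmall} again, we deduce
\[
|E\cap\{|\N u|>4\ell_*\}|\le C\delta+|E\cap\{|w|\ge\delta\}|\le C\eta^{\kappa/2}.
\]
If $\Cy(z_0)$ contains negative times, then $|\N u|\le\eta\le\ell_*$ there. So \eqref{pt} yields
\[
\iint_{\Cy(z_0)}|\N u|^{\bar p}\,dx\,dt\le4\ell_*|B_1|+C\eta^{\kappa/2}+C\eta,
\]
which is at most $\vare_0$ for small $\eta$.
\end{proof}

\section{Solutions with maximal regularity}\label{secmain}

\subsection{The a priori estimate}

We can now prove the superlinear inequality. It controls the gradient above the level $\frac12$ by the gradient above the level $1$.

\begin{proposition}\label{Ptail}
In the setting of Section \ref{seclarge}, there are $\eta_0$ and $C$, depending only on $N,p,q,m$, with the following property. If \eqref{H} holds with $\eta\le\eta_0$, then in both cases (a) and (b)
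\begin{equation}\label{tail}
\iint_{\{t_*<t<S,\ |\N u|>1/2\}}|\N u|^{b(m)}\,dx\,dt\le C\Big(\iint g^m\,dx\,dt\Big)^{\frac{N+2}{N+1}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $c_0$ be the constant of Theorem \ref{KM}. For $\lm\ge\frac12$ put
\begin{equation}\label{rl}
r=r_0\min\{1,\lm^{(p-2)/2}\},
\end{equation}
where $r_0\le\frac12$ is fixed so that, for every such $\lm$,
\[
I^\lm_r[2]=2|B_1|\lm^{2-p}r\le\frac\lm{4c_0}.
\]
Then $\Cy^\lm_r(z)\subset\Cy(z)$ and
\begin{equation}\label{vol}
|\Cy^\lm_r|=|B_1|r_0^{N+2}\min\{\lm^{2-p},\lm^{N(p-2)/2}\}.
\end{equation}
Both $p-2$ and $N(2-p)/2$ are smaller than $\bar p$, so $|\Cy^\lm_r|\ge c\lm^{-\bar p}$. By Proposition \ref{Psmall} with a suitable $\vare_0$, we can fix $\eta_0$ so that
\[
\Big(\fint_{\Cy^\lm_r(z)}|\N u|^{\bar p}\Big)^{1/\bar p}\le\frac\lm{2c_0}\qquad\text{for all }\lm\ge\tfrac12,\ \ z\in(t_*,S)\times\T_\Lambda.
\]
Theorem \ref{KM} and \eqref{pt} now give
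\[
\{t_*<t<S,\ |\N u|>\lm\}\subset\Big\{I^\lm_1[g]>\frac\lm{4c_0}\Big\},
\]
where $g$ is extended by zero outside $(0,S)$. With $\lm_j=2^{j-1}$, the left-hand side of \eqref{tail} is therefore at most
\[
C\sum_{j\ge0}\lm_j^{b(m)}\Big|\Big\{I^{\lm_j}_1[g]>\frac{\lm_j}{4c_0}\Big\}\Big|.
\]
We conclude by Lemma \ref{Lmar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\textit{The case $m<N+2$.}
Let $\eta\le\eta_0$ be a constant depending only on $N,p,q,m$, fixed below. We choose $K\ge0$ and then $k_0\ge1$ so that
\begin{equation}\label{k0}
k_0^{-q(1-m_*/m)}\|G_K(f)\|_{L^m(Q_T)}\le\frac\eta2,\qquad K^2(1+T)k_0^{-p}\le\eta^2,\qquad k_0^{q-p+1}\ge8.
\end{equation}
If $m>m_*$ we take $K=0$, and $k_0$ depends on $f$ only through its norm. If $m=m_*$, the same $K$ works for every $f\in\mathcal F$.

Put $k_i=2^ik_0$. If $\tau>0$, we set
\[
\tau_i=\frac1\eta\sum_{l>i}k_l^{1-q}
\]
and enlarge $k_0$ so that $\tau_0\le\tau$. If $\tau=0$ and \eqref{ID} holds, we set $\tau_i=0$ and enlarge $k_0$ so that
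\[
k_0^{-1}\|\N u_0\|_{L^\infty}+k_0^{-q}\|\D_pu_0\|_{L^\infty}\le\eta.
\]
Define
\[
Y_i=k_i^{-q(m-m_*)}\iint_{\{\tau_i<t<T,\ |\N u|>k_i\}}|\N u|^{qm}\,dx\,dt.
\]
We prove by downward induction that $Y_i\le(\eta/2)^m$ for all $i\ge0$. Since $u$ is regular, $Y_i=0$ for large $i$.

Suppose that $Y_{i+1}\le(\eta/2)^m$. We move the time origin to $\tau_{i+1}$ and apply the scaling \eqref{scal} with $k=k_{i+1}$. Take $\omega=Kk^{-q}$. Then $S\le Tk^{2q-p}$, so
\[
\omega^2(1+S)\le K^2(1+T)k^{-p}\le\eta^2.
\]
By \eqref{scalf}, \eqref{k0} and the induction hypothesis, each of the two terms of $g$ has $L^m$ norm at most $\eta/2$. Hence $u_k$ satisfies \eqref{H}.

If $\tau=0$ we are in case (b). If $\tau>0$ we use case (a), noting that the time $\tau_i$ corresponds to $k^{2q-p}k^{1-q}/\eta=\Lambda/\eta$. Proposition \ref{Ptail} gives
\begin{equation}\label{step}
\iint_{\{t_*<t<S,\ |\N u_k|>1/2\}}|\N u_k|^{b(m)}\,dx\,dt\le C\eta^{m\frac{N+2}{N+1}}.
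\end{equation}
Since $qm\le b(m)$ by \eqref{bq}, and $k_i=k/2$, scaling back gives
\[
Y_i\le C\eta^{m\frac{N+2}{N+1}}
\]
with $C$ independent of $\eta$. We fix $\eta$ so small that the right-hand side is at most $(\eta/2)^m$. This closes the induction.

In particular \eqref{step} holds for $i=0$. In the original variables it yields
\[
\iint_Q|\N u|^{b(m)}\,dx\,dt\le Tk_0^{b(m)}+Ck_0^{b(m)-qm_*}.
\]
Then \eqref{main} follows from \eqref{bq} and the equation.

\smallskip\noindent
\textit{The case $m\ge N+2$.}
Choose $\tilde m\in(\max\{1,m_*\},N+2)$ with $b(\tilde m)\ge qm$. The previous case, applied with $\tilde m$, gives \eqref{main}.

Let now $m>N+2$ and $\mu=u_t-\D_pu$. If $\tau>0$, we use \eqref{main} with $\tau/2$ and take $r_0=\min\{\frac14,\frac12\sqrt\tau\}$ in \eqref{rl}. If $\tau=0$, we extend $u$ by $u_0$ to $-1<t<0$ and take $r_0=\frac14$. For $z\in Q$, H\"older's inequality gives
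\[
I^\lm_r[\mu](z)\le CM\lm^{(2-p)/m'}r^{1-\frac{N+2}m}=o(\lm)\qquad\text{as }\lm\to\infty.
\]
By \eqref{vol} and \eqref{main}, the average in Theorem \ref{KM} is also $o(\lm)$. Both bounds are uniform in $z$ and depend only on the stated quantities. So that theorem bounds $\|\N u\|_{L^\infty(Q)}$.
\end{proof}

\subsection{The existence result}

\begin{proof}[Proof of Theorem \ref{T2}]
Take smooth $f^n\to f$ in $L^m(Q_T)$, and let $u^n$ be the regular solution with data $u_0,f^n$ given by Proposition \ref{Papp}. A convergent sequence is equi-integrable, so Theorem \ref{T1} holds for $u^n$ with $\tau=0$ and $M$ independent of $n$. In particular $F^n=f^n-|\N u^n|^q$ is bounded in $L^m(Q_T)$.

It follows that the spatial means of $u^n$ are bounded, that $u^n$ is bounded in $L^1(0,T;W^{1,1}(\T))$, and that $u^n_t$ is bounded in $L^1(0,T;H^{-s}(\T))$ for large $s$. By \cite[Corollary 4]{S}, a subsequence converges to some $u$ in $L^1(Q_T)$.

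For the gradients we use a standard truncation argument (compare \cite{BDGO}). Testing the difference of two equations with $T_\delta(u^n-u^l)$ gives
\[
\iint_{\{|u^n-u^l|<\delta\}}\M(\N u^n,\N u^l)\,dx\,dt\le\delta\|F^n-F^l\|_{L^1(Q_T)}.
\]
Hence, for all $\vare,L,\delta>0$ and with constants independent of $n$ and $l$,
\[
|\{|\N u^n-\N u^l|>\vare\}|\le\frac CL+C(\vare,L)\,\delta+|\{|u^n-u^l|\ge\delta\}|.
\]
The first term accounts for the set where $|\N u^n|+|\N u^l|>L$. Thus $\N u^n\to\N u$ in measure.

Since $m>1$ and $q>p-1$, Vitali's theorem shows that $|\N u^n|^q\to|\N u|^q$ and $A(\N u^n)\to A(\N u)$ in $L^1(Q_T)$. So $u$ solves the equation. Dividing the same test function by $\delta$ and letting $\delta\to0$, we get
\[
\sup_t\|u^n(t)-u^l(t)\|_{L^1(\T)}\le\|F^n-F^l\|_{L^1(Q_T)}\to0.
\]
Therefore $u\in C([0,T];L^1(\T))$ and $u(0)=u_0$. The estimates pass to the limit by Fatou's lemma.
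\end{proof}

\appendix

\section{The approximating problem and some preliminary results}\label{appA}

A bounded weak solution of $u_t-\D_pu=\mu$ with $\mu\in L^\infty$ has a locally H\"older continuous spatial gradient \cite[Chapter IX]{Di}. This applies to regular solutions for $t>0$. Near a point where its gradient does not vanish, a free solution solves a uniformly parabolic equation with smooth structure, so it is smooth there by Schauder theory \cite{LSU}.

The next result is due to Kuusi and Mingione. See \cite{KM2} for $p\ge2$ and \cite{KM1} for $2-\frac1{N+1}<p\le2$.

\begin{theorem}[Intrinsic potential estimate]\label{KM}
Let $p>2-\frac1{N+1}$. There is $c_0=c_0(N,p)$ with the following property. Let $u$ be a weak solution of $u_t-\D_pu=\mu$ in a neighbourhood of the closure of $\Cy^\lm_r(z)$, with $\mu$ bounded and $\N u$ continuous. Then
\[
c_0\,I^\lm_r[\mu](z)+c_0\Big(\fint_{\Cy^\lm_r(z)}|\N u|^{\bar p}\Big)^{1/\bar p}\le\lm\qquad\Longrightarrow\qquad|\N u(z)|\le\lm.
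\]
\end{theorem}

We also use the following \emph{comparison principle}. Let $u$ and $\bar u$ be continuous, with $\N u$, $\N\bar u$, $u_t-\D_pu$ and $\bar u_t-\D_p\bar u$ bounded on bounded sets. Suppose that they are a subsolution and a supersolution for the same $f$, and that $(u-\bar u)_+$ is periodic or has bounded support. If $u\le\bar u$ initially, then $u\le\bar u$ at later times. Indeed, testing with $(u-\bar u)_+$ and using \eqref{HM}, we bound $\frac d{dt}\int(u-\bar u)_+^2$ by a multiple of $\int(u-\bar u)_+^2$.

\begin{proposition}\label{Papp}
Let $u_0\in W^{1,\infty}(\T_\Lambda)$ and $f\in C^\infty([0,S]\times\T_\Lambda)$. There is a unique regular solution with these data, and
\[
|\N u|\le L:=\|\N u_0\|_{L^\infty}+S\|\N f\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
For $|\xi|\le L+1$ let $A_n(\xi)=(n^{-2}+|\xi|^2)^{\frac{p-2}2}\xi$ and $H_n(\xi)=(n^{-2}+|\xi|^2)^{\frac q2}$. Extend them smoothly so that $DA_n$ is bounded and uniformly positive definite and $H_n$ is Lipschitz. By \cite{LSU}, the equation
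\[
u^n_t-\operatorname{div}A_n(\N u^n)+H_n(\N u^n)=f
\]
has a smooth solution starting from a mollification of $u_0$. The maximum principle for the directional derivatives gives $|\N u^n|\le L$.

Then $u^n_t$ is bounded in $L^\infty(0,S;W^{-1,\infty})$, so a subsequence converges uniformly. Testing the difference of two equations with $u^n-u^l$ shows that $\iint\M(\N u^n,\N u^l)\to0$. Thus the gradients converge in measure, and we can pass to the limit. Uniqueness follows by comparison.
\end{proof}

\section{A Marcinkiewicz lemma}\label{appB}

The operator $I^\lm_1$ changes with the level $\lm$, so we carry out the interpolation by hand.

\begin{lemma}\label{Lmar}
Let $1<m<N+2$, $\Lambda\ge8$, $a>0$ and $\lm_j=2^{j-1}$. If $g\ge0$ on $\R\times\T_\Lambda$ and $\iint g^m\le1$, then
\[
\sum_{j\ge0}\lm_j^{b(m)}\big|\{I^{\lm_j}_1[g]>a\lm_j\}\big|\le C\Big(\iint g^m\Big)^{\frac{N+2}{N+1}},\qquad C=C(N,p,m,a).
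\]
\end{lemma}

\begin{proof}
For $1<s<N+2$ let $e(s)=\frac{N+2}{N+2-s}$, which exceeds $\frac{N+2}{N+1}$. The operator $I^1_1$ is dominated by the Riesz potential of order one for the parabolic distance, and it only involves points within spatial distance one. By the parabolic Hardy--Littlewood--Sobolev inequality, it maps $L^s(\R\times\T_\Lambda)$ into $L^{se(s)}(\R\times\T_\Lambda)$ with a bound independent of $\Lambda$.

If $\tilde h(t,x)=\lm^{2-p}h(\lm^{2-p}t,x)$, then $I^\lm_1[h](\lm^{2-p}t,x)=I^1_1[\tilde h](t,x)$. Chebyshev's inequality therefore gives
\begin{equation}\label{weak}
\big|\{I^\lm_1[h]>a\lm/2\}\big|\le C\lm^{2-p-se(s)}\Big(\lm^{(2-p)(s-1)}\iint|h|^s\Big)^{e(s)}=C\lm^{-b(s)}\Big(\iint|h|^s\Big)^{e(s)}.
\end{equation}

Fix $1<s_0<m<s_1<N+2$ and put $\sigma_j=\lm_j^{b(m)/m}$. From \eqref{b} we have $b(m)-b(s)=e(s)(m-s)\,b(m)/m$. We apply \eqref{weak} to $g\chi_{\{g>\sigma_j\}}$ with $s_0$, and to $g\chi_{\{g\le\sigma_j\}}$ with $s_1$. This gives
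\[
\lm_j^{b(m)}\big|\{I^{\lm_j}_1[g]>a\lm_j\}\big|\le C\Big(\sigma_j^{m-s_0}\iint_{\{g>\sigma_j\}}g^{s_0}\Big)^{e(s_0)}+C\Big(\sigma_j^{m-s_1}\iint_{\{g\le\sigma_j\}}g^{s_1}\Big)^{e(s_1)}.
\]
The sequence $\sigma_j$ is geometric, so the sum over $j$ of either quantity in brackets is at most $C\iint g^m$. Both exponents exceed $\frac{N+2}{N+1}$ and $\iint g^m\le1$, so the claim follows.
\end{proof}

\section{On the sharpness of the assumptions}\label{appC}

The idea is that a sink of fixed width, acting for a long time, digs a cone much wider than the sink.

\begin{proof}[Proof of Theorem \ref{T3}]
We work in the variables \eqref{scal}, with $\Lambda=k^{q-p+1}$ and $S=Tk^{2q-p}$. Let $R$ be large, with $R\le\Lambda$. Since $q>1$, we have $2R\le S$ for large $k$.

Take a smooth $\Lambda$-periodic function $f_k$ with $-(N+1)\le f_k\le0$. We require it to equal $-(N+1)$ on $[0,R]\times B_{2N}$ and, in one period, to be supported in $[0,2R]\times B_{3N}$. Let $u_k$ be the regular solution with $u_k(0)=0$. We write $f,u$ for the corresponding functions on $Q_T$.

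\smallskip\noindent
\textit{Upper bound for $u_k$.}
Let $\phi(x)=\frac1{p'}|x|^{p'}+\frac1p$ for $|x|\le1$, and $\phi(x)=|x|$ otherwise. Then $A(\N\phi)=x/\max\{1,|x|\}$. Hence $\bar u=\phi(x)-t/2$ satisfies
\[
\bar u_t-\D_p\bar u+|\N\bar u|^q\ge-(N+1)\chi_{B_{2N}}\ge f_k\qquad\text{in }(0,R)\times\R^N.
\]
By comparison,
\begin{equation}\label{well}
u_k(R,x)\le|x|+1-R/2.
\end{equation}

\smallskip\noindent
\textit{Proof of (i).}
Take a cut-off function $\zeta\in C_c^\infty(B_{R/4})$, equal to one on $B_{R/8}$, with $|\N\zeta|\le C/R$. The equation and \eqref{well} give
\[
\int_0^R\!\!\int\big(|\N u_k|^q\zeta+A(\N u_k)\cdot\N\zeta\big)=-\int u_k(R)\zeta+\int_0^R\!\!\int f_k\zeta\ge cR^{N+1}-CR.
\]
Since $|A(\xi)|\le1+|\xi|^q$, the average of $|\N u_k|^q$ on $(0,R)\times B_{R/4}$ is at least $c$ for large $R$. Let $d=q(m_*-m)>0$. By Jensen's inequality and \eqref{scalf},
\[
\iint_{Q_T}|\N u|^{qm}\ge ck^{-d}R^{N+1},\qquad\iint_{Q_T}|f|^m\le Ck^{-d}R.
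\]
Now $qm_*=(N+1)(q-p+1)+q-1$, so $d<(N+1)(q-p+1)$. We can therefore take $R=k^\alpha$ with
\[
\frac d{N+1}<\alpha<\min\{d,q-p+1\}.
\]
Letting $k\to\infty$ proves (i).

\smallskip\noindent
\textit{Proof of (ii).}
Now $R$ will be fixed, so $f$ stays bounded in $L^{m_*}(Q_T)$ as $k\to\infty$. Let
\[
U=a|x|^{q'}t^{-\frac1{q-1}},\qquad y=(|x|/t)^{\frac1{q-1}}.
\]
For $a=a(q)$ large we have $U_t+|\N U|^q\ge y^q$ and $|x|\le R/4+U(R,x)$. Since $0<p-q<q$, Young's inequality gives
\[
\D_pU=\frac Ct\,y^{p-q}\le y^q+C_3t^{-\frac q{2q-p}}.
\]
By \eqref{well}, the sign of $f_k$ and comparison, we obtain for $t\ge R$
\[
u_k(t,x)\le U(t,x)+1-\frac R4+C_3\int_R^t\sigma^{-\frac q{2q-p}}\,d\sigma.
\]
The integral converges at infinity because $q<p$. So we can fix $R$ such that $u_k\le U-1$ for $t\ge R$.

For $|x|\le\sqrt N\Lambda$ we have $U(S,x)\le C(T)k^{q-p}\to0$. Hence, for large $k$, $u_k(S)\le-\frac12$ on $\T_\Lambda$, that is, $u(T)\le-\frac12k^{p-q}$ on $\T$. Integrating the equation over $Q_T$, we conclude that
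\[
\iint_{Q_T}|\N u|^q=\iint_{Q_T}f-\int_\T u(T)\longrightarrow\infty.\qedhere
\]
\end{proof}

\end{document}
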